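# Optimal superradiance in solid acoustic black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotating solid acoustic black hole (ABH) was recently found to amplify sound by about 0.2%, less than a regular cylinder does. A cylinder with tuned impedance, however, can have arbitrarily large gain at one frequency. We determine the limit that applies to all such bodies. For any body that is passive in a rotating frame, we prove that a weighted integral of the logarithmic gain over the superradiant band is at most $4\pi\delta<2\pi^2$. The angle $\delta$ is explicit and depends only on the azimuthal number and the rim Mach number. The constant is optimal for all values of these parameters, and stable ideal ABHs approach it. A resistive cylinder reaches half of it in the corresponding limit. At large Mach number the inequality is also sufficient: every smooth, compactly supported gain spectrum that obeys it strictly is approached by stable passive bodies.

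## I. Introduction

Zel'dovich [1] predicted that an absorbing cylinder with angular velocity $\Omega$ amplifies a wave of frequency $\omega$ and azimuthal number $m$ when

$$0<\omega<\mu,\qquad \mu\equiv m\Omega. \tag{1}$$

The same condition governs energy extraction from Kerr black holes (see [2] for a review). The effect has been observed with water waves on a draining vortex [3] and with sound crossing a spinning disk [4]. It has recently been reproduced in a lattice fluid [5].

An ABH made of solid material is a graded structure in which waves slow down toward a tip and are absorbed [6,7]. Yu, Zhang, Kazempour and Sun [8] showed that a rotating ABH superradiates. For their materials the gain is about 0.2%, roughly two thirds of that of a regular cylinder, and they attribute the reduction to absorption in the ABH. Earlier, Cardoso, Coutant, Richartz and Weinfurtner [9] had shown that the peak gain of an impedance cylinder diverges at the onset of an instability. Peak gain therefore cannot identify a best structure, and bandwidth must be counted too.

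For absorbers at rest, the trade-off with bandwidth is given by the Bode–Fano limit [10] and related sum rules [11]. These have recently been extended to small particles, coated spheres and scattering matrices [12–14]. They assume passivity in the laboratory frame, which a superradiant body violates. Bounds for negative-resistance amplifiers [15] instead require a specified parasitic reactance of the device. To our knowledge, no material-independent limit on superradiant gain and bandwidth has been found.

In this paper we show that the amplification factor $\rho$ of every passive rotating body of radius $R$ obeys

$$\boxed{\;\mathcal A\equiv\int_0^{\mu}\ln[1+\rho(\omega)]\,\frac{\mu\,d\omega}{\omega(\mu-\omega)}\le4\pi\delta\;} \tag{2}$$

where

$$\delta=\arctan\frac{2}{\pi x\,|J_m(x)J_m'(x)+Y_m(x)Y_m'(x)|}\bigg|_{x=mM}. \tag{3}$$

Here $M=\Omega R/c_s$, and $c_s$ is the ambient sound speed. We call $\mathcal A$ the gain area. The constant in Eq. (2) cannot be lowered for any $m\ge1$ or $M>0$.

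Section II defines the class of bodies, and Section III gives their amplification factor. Section IV proves Eq. (2) and refines it for slow rotation. Section V constructs optimal bodies and compares them with earlier ones. Section VI concludes.

## II. Acoustic black hole set-up

The fluid in $r>R$ is at rest, and fields vary as $e^{-i\omega t+im\varphi}$ with a fixed integer $m\ge1$. We write $\nu=\omega-\mu$ for the corotating frequency. A linear axisymmetric body acts on the exterior pressure through a boundary condition

$$R\,\partial_rp_+=-N(\omega)\,p_+\qquad(r=R). \tag{4}$$

A function that is analytic in the upper half-plane and has nonnegative imaginary part there is called a Herglotz function. We call the body a **passive rotor** with threshold $\mu$ if

$$b\equiv N/\nu\ \text{ is a Herglotz function of }\omega. \tag{5}$$

The boundary condition of Ref. [9] is $N=i\rho_0R\nu/Z(\nu)$, where $\rho_0$ is the ambient density and $Z$ the surface impedance. Condition (5) then says that $Z$ is causal and passive in the rotating frame. We use this treatment of the moving surface throughout, as do Refs. [8,9].

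Graded ABHs belong to this class. Consider the interior equation

$$\frac1r(r\sigma p_-')'+\sigma\Big[\frac{\kappa^2}{c^2(r)}-\frac{m^2}{r^2}\Big]p_-=0,\qquad \kappa^2=(\omega-m\Omega_f)^2+i\alpha\nu. \tag{6}$$

Here $\sigma(r)>0$ is the ratio of ambient to interior density, $\alpha(r)\ge0$ is the absorption, and $\Omega_f$ is the angular velocity of the medium that carries the wave. Reference [8] uses $\Omega_f=0$ and constant density.

Put $N_{\rm in}=-R\sigma p_-'/p_-$ at $r=R$, and $\Delta=\Omega-\Omega_f$. Multiplying Eq. (6) by $r\bar p_-/\nu$ and integrating gives

$$\frac{N_{\rm in}}{\nu}|p_-(R)|^2=\int_0^R\frac{\nu+2m\Delta+i\alpha}{c^2}|p_-|^2\sigma r\,dr-\frac1\nu\int_0^R\Big[|p_-'|^2+m^2\Big(\frac1{r^2}-\frac{\Delta^2}{c^2}\Big)|p_-|^2\Big]\sigma r\,dr .$$

The right side has positive imaginary part for ${\rm Im}\,\nu>0$, provided that

$$|\Omega-\Omega_f|\,r\le c(r). \tag{7}$$

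In that case $p_-(R)\ne0$ and $N_{\rm in}/\nu$ is Herglotz.

A surface layer of passive impedance $Z(\nu)$, with the jump condition of Ref. [8], gives

$$-\frac{\nu}{N}=-\frac{\nu}{N_{\rm in}}+\frac{iZ}{\rho_0R}.$$

Sums and negative reciprocals of Herglotz functions are Herglotz, so condition (5) still holds.

## III. Superradiance mode

Outside the body, $p_+=H^{(2)}_m(\omega r/c_s)+S\,H^{(1)}_m(\omega r/c_s)$. With $x=\omega R/c_s$, define

$$\Lambda(\omega)=\frac{xH_m^{(1)\prime}(x)}{H_m^{(1)}(x)} .$$

On the real axis we write $\Lambda=X+i\varepsilon$. For $x>0$,

$$X=\frac{x(J_mJ_m'+Y_mY_m')}{J_m^2+Y_m^2},\qquad \varepsilon=\frac{2}{\pi(J_m^2+Y_m^2)} .$$

A subscript $\mu$ denotes a value at $\omega=\mu$, so that $\tan\delta=\varepsilon_\mu/|X_\mu|$. Equation (4) gives the amplification factor $\rho=|S|^2-1$ as

$$\rho=\left|\frac{N+\bar\Lambda}{N+\Lambda}\right|^2-1=-\frac{4\varepsilon\,{\rm Im}N}{|N+\Lambda|^2}. \tag{8}$$

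It is nonnegative on the band (1). We call the rotor **stable** if $N+\Lambda$ has no zero with ${\rm Im}\,\omega>0$, that is, if there is no growing mode with this $m$.

We need two classical facts [16].

**(a)** $H_m^{(1)}$ has no zeros in the closed upper half-plane. Hence $\Lambda$ is analytic in the upper half-plane and continuous on its closure. It satisfies $\Lambda(0)=-m$ and $\Lambda=ix-\tfrac12+O(1/x)$ at infinity. On the real axis $X$ is even and $\varepsilon$ is odd.

**(b)** For $m>\tfrac12$, the function $x(J_m^2+Y_m^2)$ decreases on $x>0$ (Ref. [16], §13.74). Hence $X\le-\tfrac12$, and the even function $\eta=\varepsilon/\omega$ increases with $|\omega|$.

The maximum principle, applied to the bounded function $\Lambda-ix$, then gives

$${\rm Re}\,\Lambda\le-\tfrac12\qquad({\rm Im}\,\omega\ge0). \tag{9}$$

It is convenient to use the variables

$$u=\frac{\omega}{\mu-\omega},\qquad b_0=\frac{\Lambda}{\mu-\omega}.$$

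The map $\omega\mapsto u$ preserves the upper half-plane and sends the band (1) to $u>0$. The function $b_0$ is continuous on the closed upper half $u$-plane, including the point $u=-1$, which is $\omega=\infty$. It satisfies

$${\rm Im}\,b_0=\eta u\quad(u\text{ real}),\qquad b_0=\frac{\Lambda_\mu}{\mu}u+O(1)\quad(u\to\infty). \tag{10}$$

In these variables

$$1+\rho=\left|\frac{b-\bar b_0}{b-b_0}\right|^2,\qquad \mathcal A=\int_0^\infty\ln(1+\rho)\frac{du}{u}. \tag{11}$$

Large gain thus means that $b$ is close to $b_0$ in the hyperbolic metric, a viewpoint familiar from Helton's theory of broadband matching [17]. The gain is limited because $b$ is Herglotz and $b_0$ is not.

## IV. Gain–bandwidth analysis

### A. An auxiliary function

Let $f\ge0$ be smooth with compact support in $(0,\infty)$, and suppose that

$$T\equiv\frac1\pi\int_0^\infty f(v)\frac{dv}{v}\in(0,\pi).$$

For ${\rm Im}\,u\ge0$ define

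$$\Theta(u)=\frac1\pi\int_0^\infty f(v)\Big(\frac1{v-u}-\frac1v\Big)dv,\qquad E=e^{i\Theta},\qquad W=i\frac{1+E}{1-E}=-\cot\frac\Theta2. \tag{12}$$

The function $\Theta$ is Herglotz and continuous up to the real axis, where ${\rm Im}\,\Theta=f$. It is analytic near $0$ and $\infty$. As $v$ goes from $0$ to $\infty$, $\Theta(-v)$ decreases from $0$ to $-T$. Consequently $W$ is Herglotz, and $W(-v)$ decreases from $+\infty$ to $t_0=\cot(T/2)>0$.

Put $Q=1-{\rm Re}\,E\ge0$ and $D(v)=Q(v)-Q(-v)$.

**Lemma.** For every $a>0$,

$$\int_0^aD(v)\frac{dv}v\ge0,\qquad\text{and}\qquad\int_0^\infty D(v)\frac{dv}v=\pi\sin T. \tag{13}$$

*Proof.* Integrating $(1-E)/u$ around a large upper half-disk gives

$$\lim_{\ell\to\infty}\int_{-\ell}^\ell(1-E)\frac{du}{u}=-i\pi(1-e^{-iT}).$$

The real part of this equation is the identity in (13).

For the inequality, let $t>0$ and set

$$L_t=\ln\frac{W-t}{W+t},\qquad \xi_t=\frac1\pi{\rm Im}\,L_t\in[0,1].$$

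Then

$$Q={\rm Re}\frac{2i}{W+i}=\int_0^\infty\xi_t\,\frac{4t\,dt}{(1+t^2)^2},$$

because both expressions are bounded harmonic functions of $W$ that equal $2/(1+W^2)$ for real $W$. It therefore suffices to prove the inequality with $D$ replaced by $D_t(v)=\xi_t(v)-\xi_t(-v)$, for each $t\ne t_0$.

If $t<t_0$, then $\xi_t(-v)=0$ for all $v>0$, so $D_t\ge0$.

If $t>t_0$, there is a point $v_t$ at which $\xi_t(-v)$ jumps from $0$ to $1$. Thus $D_t\ge0$ below $v_t$ and $D_t\le0$ above it. All partial integrals of $D_t/v$ are then nonnegative if the complete integral is.

To evaluate that integral, note that on the real axis $\xi_t=0$ near $u=0$ and $\xi_t=1$ for large $|u|$. Since $L_t(0)=0$, the Schwarz formula reads

$$L_t(u)=\int_{-\infty}^{\infty}\xi_t(v)\Big(\frac1{v-u}-\frac1v\Big)dv .$$

Taking the real part as $u\to i\infty$ gives

$$\int_0^\infty D_t\frac{dv}{v}=-{\rm Re}\,L_t(\infty)=\ln\frac{t+t_0}{t-t_0}>0.\qquad\blacksquare$$

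### B. The universal bound

**Theorem 1.** Every passive rotor, stable or not, satisfies $\mathcal A\le4\pi\delta$.

*Proof.* We first reduce to a smooth response. Transfer $b$ to the unit disk and compose it with a dilation of ratio less than one. The result is a Herglotz function that is analytic on the closed half-plane, including $u=\infty$. As the ratio tends to one, its boundary values converge almost everywhere to those of $b$. Since $\ln(1+\rho)\ge0$, Fatou's lemma shows that it suffices to treat such functions.

Choose $f$ as in Section IV A with $f\le\frac12\ln(1+\rho)$. We claim that for all real $u$,

$${\rm Im}\big[(b-b_0)(1-\cos\Theta)\big]+\eta uQ\ge0. \tag{14}$$

Where $f=0$, which includes $u<0$, $\Theta$ is real. By Eq. (10), the left side is then $Q\,{\rm Im}\,b\ge0$.

Where $f>0$, we have $|E|=e^{-f}<1$. By Eq. (11) we can write $(b-b_0)/(b-\bar b_0)=zE$ with $|z|\le1$. Then

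$$b-b_0=\frac{2i\eta u\,zE}{1-zE},\qquad 1-\cos\Theta=-\frac{(1-E)^2}{2E},$$

and the left side of (14) equals

$$\eta u\;{\rm Re}\,\frac{(1-E)(1-z)}{1-zE}.$$

The fraction vanishes at $z=1$. Otherwise its reciprocal is $\frac12\big[\frac{1+E}{1-E}+\frac{1+z}{1-z}\big]$, which has positive real part. This proves (14).

Now consider $G=(b-b_0)(1-\cos\Theta)/u^2$. It is analytic in the upper half-plane, and it is continuous up to the real axis because $\Theta=O(u)$ at the origin. At infinity,

$$G=-\frac{\Lambda_\mu(1-\cos T)}{\mu u}+O(u^{-2}).$$

Cauchy's theorem gives

$$\lim_{\ell\to\infty}\int_{-\ell}^{\ell}{\rm Im}\,G\,du=-\frac{\pi|X_\mu|}{\mu}(1-\cos T).$$

Divide (14) by $u^2$ and integrate, regarding $\eta$ as a function of $u$. The point $u=-v$ has $|\omega|=\mu v/|1-v|$, which exceeds the frequency $\mu v/(1+v)$ of the point $u=v$. Fact (b) therefore gives $\eta(-v)\ge\eta(v)$. Since $Q\ge0$, we obtain

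$$\frac{\pi|X_\mu|}{\mu}(1-\cos T)\le\int_0^\infty\eta(v)D(v)\frac{dv}{v}. \tag{15}$$

On $v>0$ the function $\eta$ increases to $\varepsilon_\mu/\mu$. Integration by parts and the Lemma give

$$\int_0^\infty\eta D\frac{dv}{v}=\frac{\varepsilon_\mu}{\mu}\pi\sin T-\int_0^\infty\Big(\int_0^aD\frac{dv}v\Big)d\eta(a)\le\frac{\varepsilon_\mu}{\mu}\pi\sin T. \tag{16}$$

Equations (15) and (16) imply $\tan(T/2)\le\tan\delta$, so $T\le2\delta$.

If $\mathcal A$ exceeded $4\pi\delta$, we could choose $f$ with $2\delta<T<\pi$, because $\delta<\pi/2$. This is a contradiction. $\blacksquare$

In particular, a gain $\rho\ge\rho_*$ throughout $[\omega_1,\omega_2]$ requires

$$\ln(1+\rho_*)\,\ln\frac{\omega_2(\mu-\omega_1)}{\omega_1(\mu-\omega_2)}\le4\pi\delta. \tag{17}$$

The weight in Eq. (2) is at least $4/\mu$, so we also have

$$\frac1\mu\int_0^\mu\ln(1+\rho)\,d\omega\le\pi\delta<\frac{\pi^2}{2}. \tag{18}$$

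The gain in decibels, averaged over the superradiant band, is thus below 21.5 dB at any rotation speed.

### C. Slow rotation

As $M\to0$, we have $X\to-m$ and $\varepsilon\simeq2\pi(x/2)^{2m}/[(m-1)!]^2$ on the band. Hence

$$\delta\simeq\frac{2\pi(mM/2)^{2m}}{m!\,(m-1)!}.$$

In this regime we can also find the optimum below any given frequency. Let $\mathcal A(\omega_2)$ be the part of the integral (2) with $\omega<\omega_2$.

**Theorem 2.** For fixed $\omega_2/\mu\in(0,1)$,

$$\lim_{M\to0}\ \sup\frac{\mathcal A(\omega_2)}{4\pi\delta}=\Big(\frac{\omega_2}{\mu}\Big)^{2m-1}. \tag{19}$$

The supremum may be taken over all passive rotors or only over stable ones.

*Proof of the upper bound.* Fix $\omega_3/\mu\in(\omega_2/\mu,1)$. Let $u_2,u_3$ be the images of $\omega_2,\omega_3$, and let $\eta_3=\eta(u_3)$. Repeat the previous proof with $f$ supported in $(0,u_2)$. For $v>u_2$, $\Theta(\pm v)$ is real and

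$$\frac{Tv}{v+u_2}\le|\Theta(-v)|\le|\Theta(v)|\le\frac{Tv}{v-u_2}.$$

Since $D\le\frac12[\Theta(v)^2-\Theta(-v)^2]$, it follows that

$$\int_{u_3}^\infty\max(D,0)\frac{dv}{v}\le\frac{KT^2}2,\qquad K=\int_{u_3}^\infty\Big[\frac{v}{(v-u_2)^2}-\frac{v}{(v+u_2)^2}\Big]dv .$$

The constant $K$ is finite and independent of $M$.

In Eq. (15), split $\eta=\min(\eta,\eta_3)+\max(\eta-\eta_3,0)$ and treat the first part as in Eq. (16). Using $T^2\le\frac{\pi^2}{2}(1-\cos T)$, we find

$$\Big(|X_\mu|-\frac{\pi K\varepsilon_\mu}{4}\Big)\tan\frac T2\le\mu\eta_3 .$$

As $M\to0$, we have $\varepsilon_\mu\to0$ and $\mu\eta_3/\varepsilon_\mu\to(\omega_3/\mu)^{2m-1}$. Letting $\omega_3\to\omega_2$ afterwards gives the upper bound.

*Proof of the lower bound.* Fix $\omega_1/\mu\in(0,\omega_2/\mu)$, write $\Lambda(\omega_1)=X_1+i\varepsilon_1$, and take the constant response

$$b=\frac{X_1+2i\varepsilon_1}{\mu-\omega_1}.$$

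Put $\omega=\omega_1+\varepsilon_1(\mu-\omega_1)s/m$. Since $\mu\,dX/d\omega\to0$ uniformly on the band, Eq. (8) gives $1+\rho\to(s^2+9)/(s^2+1)$. The logarithm of this function integrates to $4\pi$. By Fatou's lemma,

$$\mathcal A(\omega_2)\ge[1-o(1)]\frac{4\pi\mu\varepsilon_1}{m\omega_1}=[1-o(1)]\,4\pi\delta\Big(\frac{\omega_1}{\mu}\Big)^{2m-1}.$$

We then let $\omega_1\to\omega_2$.

This rotor is stable for small $M$. Outside the band ${\rm Im}\,b_0\le0$, and inside it ${\rm Re}\,b_0$ is strictly decreasing. So the curve $b_0(\mathbb R)$ misses the vertical ray going up from $b$. The number of solutions of $b_0(u)=b$ in the upper half-plane is therefore constant along that ray. Far up the ray it is zero, by Eq. (10) and $\arg\Lambda_\mu=\pi-\delta$. $\blacksquare$

## V. Superradiance for optimal rotors

### A. The ideal ABH

In an ideal ABH with thickness proportional to $r^2$, the local phase speed is proportional to $r$ [6,7]. We therefore take $c(r)=c_0r/R$ in Eq. (6), with constant $\sigma$, $\alpha=0$ and no surface layer. At rest, this profile is a known omnidirectional absorber [18].

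Let the medium rotate at $\Omega_f>c_0/R$. Condition (7) holds with equality for $\Omega=\Omega_f-c_0/R$, and we take $\mu=m\Omega$ with this value.

**Theorem 3.** The ideal ABH is a stable passive rotor, and it amplifies exactly on $0<\omega<\mu$. For every $m$ and $M$, its gain area tends to $4\pi\delta$ as $\sigma\to\infty$.

*Proof.* With $\omega_c=mc_0/R$, the interior solution is

$$p_-=r^\beta,\qquad \beta=\frac{m}{\omega_c}\sqrt{\nu(2\omega_c-\nu)},\qquad N=-\sigma\beta ,$$

where ${\rm Re}\,\beta>0$ for ${\rm Im}\,\nu>0$. The integrals in Section II converge, so the rotor is passive. Equation (9) gives ${\rm Re}(N+\Lambda)<0$, so it is stable.

On the band, $N=-iy$ and

$$\rho=\frac{4\varepsilon y}{X^2+(y-\varepsilon)^2}>0,\qquad y=\frac{\sigma m}{\omega_c}\sqrt{|\nu|(2\omega_c+|\nu|)}. \tag{20}$$

Above the band, passivity gives $\rho\le0$. In terms of $y$, the measure in Eq. (2) is

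$$\Big|\frac{du}{u}\Big|=\frac\mu\omega\bigg[1+\Big(1+\frac{y^2}{\sigma^2m^2}\Big)^{-1/2}\bigg]\frac{dy}{y}. \tag{21}$$

Since $|X|\ge\frac12$ and $\varepsilon/\omega$ is bounded, the integrand of $\mathcal A$ with respect to $y$ is at most a constant times $1/(1+y^2)$. At fixed $y$, $\omega\to\mu$ as $\sigma\to\infty$. Dominated convergence gives $\mathcal A\to2I$, where

$$I=\int_0^\infty\ln\frac{X_\mu^2+(y+\varepsilon_\mu)^2}{X_\mu^2+(y-\varepsilon_\mu)^2}\,\frac{dy}{y}.$$

This integral vanishes at $\varepsilon_\mu=0$, and

$$\frac{\partial I}{\partial\varepsilon_\mu}=2\,{\rm Re}\ {\rm PV}\!\int_{-\infty}^\infty\frac{dy}{y\,(y+\varepsilon_\mu+i|X_\mu|)}=\frac{2\pi|X_\mu|}{X_\mu^2+\varepsilon_\mu^2}.$$

Hence $I=2\pi\delta$. $\blacksquare$

### B. Rotors with a prescribed spectrum

**Theorem 4.** Let $g\ge0$ be a nonzero smooth function with compact support in $(0,\infty)$, and suppose that

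$$\int_0^\infty\ln[1+g(v)]\frac{dv}{v}\le4\pi\delta .$$

There is a constant $C$, depending only on $g$ and $m$, with the following property. For every $\lambda>C/\varepsilon_\mu$, some stable passive rotor satisfies

$$\sup_{u>0}\big|\rho(u)-g(u/\lambda)\big|\le\frac{C}{\lambda\varepsilon_\mu}. \tag{22}$$

*Proof.* Build $E$ and $W$ from $f=\frac12\ln(1+g)$ by Eq. (12), so that $T\le2\delta$. Set

$$b=\frac u\mu V(u),\qquad V(u)=X_\mu+\varepsilon_\mu W(u/\lambda).$$

The function $V$ is Herglotz. It is positive on $u<0$, because there $W>\cot(T/2)\ge|X_\mu|/\varepsilon_\mu$. The bounded harmonic function $\arg u+\arg V$ thus has boundary values in $[0,\pi]$. It follows that $b$ is Herglotz.

Next we bound $\zeta=\Lambda_\mu u-\mu b_0$. With $q(x)=\Lambda-ix$,

$$\zeta=x\,\frac{q(x_\mu)-q(x)}{x_\mu-x}-q(x).$$

Bessel's equation gives $xq'=m^2-q^2-ix(2q+1)$. By fact (a), both $q$ and $xq'$ are therefore bounded in the upper half-plane. We use the first bound when $|x-x_\mu|\ge x_\mu/2$ and the second otherwise. This shows that $|\zeta|$ is bounded by a constant depending only on $m$.

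With $v=u/\lambda$ and $E=E(v)$, we have

$$\mu(b-b_0)=\lambda\varepsilon_\mu\frac{2ivE}{1-E}+\zeta,\qquad \mu(b-\bar b_0)=\lambda\varepsilon_\mu\frac{2iv}{1-E}+\bar\zeta,$$

where the second identity is for real $u$. Throughout the half-plane, $|E|\ge e^{-\max f}$ and $|1-E|\le{\rm const}\,|v|$. The $\zeta$ terms are therefore relative corrections of order $1/(\lambda\varepsilon_\mu)$, uniformly in $u$.

For large $\lambda\varepsilon_\mu$, $b-b_0$ has no zero, so the rotor is stable. Equation (11) gives

$$1+\rho=|E|^{-2}\big[1+O(1/\lambda\varepsilon_\mu)\big],$$

and $|E|^{-2}=1+g$. $\blacksquare$

At fixed $M$, we may take $\lambda$ large. Every such spectral shape is then approached once it is moved toward the threshold, an operation that preserves its area.

As $M\to\infty$, we have $\varepsilon_\mu\to\infty$ and $\delta\to\pi/2$, so we may take $\lambda=1$. Every such spectrum with area below $2\pi^2$ is then approached without being moved. In this limit Eq. (2) is the only restriction on the gain. Concentrating $g$ near $\omega=\mu/2$ shows that the constant $\pi^2/2$ in Eq. (18) is also optimal.

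### C. Analysis and comparison

A cylinder with a purely resistive surface has $N=i\gamma\nu$ with $\gamma>0$. Its gain is given by Eq. (20) with $y=\gamma|\nu|$, and the square bracket in Eq. (21) is replaced by 1. The proof of Theorem 3 then gives $\mathcal A\to2\pi\delta$ as $\gamma\to\infty$.

The ideal ABH and this cylinder are compared at equal threshold, so the ABH spins faster by $c_0/R$. That difference disappears as $c_0\to0$. In this limit at fixed $\sigma$, the bracket in Eq. (21) lies strictly between 1 and 2, and the ABH still has the larger area. Table I collects these results.

**Table I.** Gain area at a given radius, threshold and azimuthal number.

| Rotor | Limit | Gain area |
|---|---|---|
| Any passive rotor | none | at most $4\pi\delta$ |
| Ideal ABH | $\sigma\to\infty$ | $4\pi\delta$ |
| Ideal ABH | $c_0\to0$, $\sigma$ fixed | strictly between $2\pi\delta$ and $4\pi\delta$ |
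| Resistive cylinder | $\gamma\to\infty$ | $2\pi\delta$ |

Reference [8] uses $R=0.1$ m, $c_s=343$ m/s and $m=1$, with $\Omega=200\pi$ rad/s in its field simulations. These values give $x_\mu=0.183$. The Bessel series then give $\varepsilon_\mu\approx0.0488$, $X_\mu\approx-0.941$ and $\delta\approx0.0519$. The largest possible gain area is about $0.65$, and the geometric mean of $1+\rho$ over the band cannot exceed $1.18$.

In the limits of Table I, the gain (20) peaks at $y=|\Lambda_\mu|$, where

$$\rho=\frac{2\sin\delta}{1-\sin\delta}\approx11\% .$$

The ideal ABH and the resistive cylinder share this peak. For $\sigma\to\infty$, the ABH sustains each gain level over twice the range of $\ln(\mu-\omega)$. Thus the 0.2% gain and the disadvantage of the ABH found in Ref. [8] belong to the particular materials used there. Neither is a general property of ABHs.

## VI. Conclusion

We have found the optimal gain–bandwidth limit for sound scattered by a passive rotating body, at every azimuthal number and rotation speed. The limit does not depend on the material or the internal profile. Stable ideal ABHs approach it, so no cylinder, coating or set of internal resonators can exceed their limiting gain area. For slow rotation we also obtained the optimal area below any given frequency. For fast rotation the limit characterizes the attainable spectra.

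The results concern linear waves in one azimuthal channel, with the ambient fluid at rest and the surface model of Refs. [8,9]. They do not cover other boundary-layer models, or draining vortices, whose exterior flow rotates. The rotors of Theorems 2 and 4 are specified by their response functions, and building them from available materials remains a separate design problem.
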